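\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\D{\mathbb D}
\def\fp{\mathfrak p}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\eps{\varepsilon}
\def\End{\operatorname{End}}
\def\ad{\operatorname{ad}}
\def\disc{\operatorname{disc}}
\def\spl{\mathrm{split}}

\begin{document}

\title{Split reductions in one-parameter families of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any non-isotrivial one-parameter family of principally polarized abelian surfaces over a number field. We estimate, on average over the family, the number of primes of norm at most $x$ at which a member has split reduction. If the family has real multiplication, we prove under the Generalized Riemann Hypothesis that the average is $O(x^{1/2+\eps})$. This is the exponent predicted by the Lang--Trotter heuristic. Under the same hypothesis, the average is $\gg x^{1/3-\eps}$ for families with real multiplication and $\gg x^{1/7-\eps}$ for families with trivial endomorphism ring. Lower bounds by a power of $x$ already follow from a fixed zero-free half-plane for Dedekind zeta functions.
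\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an absolutely simple abelian surface over a number field $K$. Write $\pi_{A,\spl}(x)$ for the number of good primes $\fp$ of norm at most $x$ such that the reduction of $A$ is isogenous over $\F_\fp$ to a product of elliptic curves. If the geometric endomorphism ring of $A$ is commutative, these primes have density zero after a finite extension of $K$. This is the two-dimensional case of a conjecture of Murty and Patankar \cite{MP08}; see \cite{Cha97,Zy14}. For principally polarized $A$ with $\End_{\overline K}(A)=\Z$, Achter and Howe \cite{AH17} conjecture that
\begin{equation}\label{AH}
\pi_{A,\spl}(x)\sim C_A\frac{x^{1/2}}{\log x}.
\end{equation}
The Lang--Trotter heuristic leads to the same exponent for surfaces with real multiplication (see \cite[\S1.2]{ST20}).

Known results are far from (\ref{AH}). Improving on Achter \cite{Ac12} and Zywina \cite{Zy14}, Wang \cite{Wang} obtained under the Generalized Riemann Hypothesis (GRH) upper bounds with exponent $41/42$ for trivial endomorphism ring and $11/12$ for real multiplication. With Artin's holomorphy conjecture and a pair correlation conjecture, these exponents become $5/6$ and $2/3$. In the other direction, Shankar--Tang \cite{ST20} and Shankar--Shankar--Tang--Tayou \cite{SSTT22}, following Charles \cite{Ch18}, found infinitely many primes of geometrically split reduction. Maulik, Shankar and Tang \cite{MST22} proved analogues over function fields. These arguments do not produce as many as a power of $x$ such primes.

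It is customary to test conjectures like (\ref{AH}) on average over a family, as in \cite{FM96,DP99,ShSh15}. If the family dominates the moduli space, the problem is governed by class numbers, and Achter and Howe supported (\ref{AH}) by a count of this kind. A one-parameter family of abelian surfaces, however, is only a curve in a Siegel threefold or a Hilbert modular surface. Class numbers do not tell us how such a curve meets the isogeny classes. In this paper we treat arbitrary curves, and for real multiplication we reach the exponent $1/2$.

Let $C$ be a smooth, geometrically connected curve over $K$, and let $\cA\to C$ be a principally polarized abelian surface which is not isotrivial. We consider two cases.
\begin{enumerate}
\item[(G)] The geometric generic fibre has endomorphism ring $\Z$.
\item[(RM)] The endomorphism ring of the geometric generic fibre is an order in a real quadratic field $F$, and these endomorphisms are defined over $K(C)$.
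\end{enumerate}
Fix a model over the integers of $K$ with finitely many primes inverted, and put
\[
S_\cA(x)=\#\{(\fp,z): N(\fp)\le x,\ z\in C(\F_\fp),\ \cA_z\text{ splits over }\F_\fp\}.
\]
Changing the model, or deleting finitely many points of $C$, changes $S_\cA(x)$ by $O(x)$. There are $\asymp x^2/\log x$ pairs $(\fp,z)$ in all, and the averaged form of (\ref{AH}) is $S_\cA(x)\asymp x^{3/2}/\log x$.

\begin{theorem}\label{upper}
Assume GRH. In case (RM) we have, for every $\eps>0$,
\[
S_\cA(x)\ll_{\cA,\eps}x^{\frac32+\eps}.
\]
\end{theorem}

For $0<\delta\le 1/2$, let QRH($\delta$) be the statement that no Dedekind zeta function vanishes in the half-plane $\operatorname{Re}(s)>1-\delta$. Thus GRH is QRH($1/2$).

\begin{theorem}\label{lower}
Assume QRH($\delta$). For every $\eps>0$ and all sufficiently large $x$,
\begin{enumerate}
\item[(i)] in case (G), $\ S_\cA(x)\ge x^{1+\min\{\delta/3,\,1/7\}-\eps}$;
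\item[(ii)] in case (RM), $\ S_\cA(x)\ge x^{1+\min\{\delta,\,1/3\}-\eps}$.
\end{enumerate}
\end{theorem}

For families over $\Q(t)$, these results describe the fibres at integers.

\begin{corollary}\label{cor}
Assume GRH. Let $K=\Q$ and let $C$ be open in the affine line. Let $x$ be sufficiently large, let $T\ge x$, and let $a$ range over the integers in $C(\Q)\cap[1,T]$. Then
\[
x^{\frac13-\eps}\le\frac1T\sum_a\pi_{\cA_a,\spl}(x)\le x^{\frac12+\eps}\quad\text{in case (RM)},\qquad
\frac1T\sum_a\pi_{\cA_a,\spl}(x)\ge x^{\frac17-\eps}\quad\text{in case (G)}.
\]
If $T\ge x^2$, the same bounds hold for $\pi_{\cA_a,\spl}(x)$ itself, apart from $o(T)$ values of $a$ as $x\to\infty$.
\end{corollary}

Some remarks are in order. The theorems impose no condition on the degree, the genus or the degenerations of the family. They are statements about averages: we do not prove (\ref{AH}), and we obtain no new bound for a fixed surface as $x\to\infty$. As to the hypothesis of Theorem \ref{lower}, Frei, Sofos and Widmer \cite{FSW26} report that a recent preprint of Cureton and Thorner claims QRH($1/6000$). Granting that claim, which we have not verified, Theorem \ref{lower} gives unconditional power lower bounds.

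The proofs do not use the Chebotarev Density Theorem in division fields. We work instead with the fields of definition of the \emph{special points} of $C$, where the fibre acquires an extra symmetric endomorphism. Such a point gives split fibres at the degree one primes of its field of definition. This is useful because the root discriminant of that field is very small: in terms of the height $h$ of the point and the norm $m$ of the endomorphism, its logarithm is $O((1+h)\log^2 2m)$. We prove this in Sections 3 and 4. Together with a supply of special points, it gives Theorem \ref{lower}.

For Theorem \ref{upper} we go in the opposite direction. A split fibre over $\F_p$ with real multiplication has a rank two lattice of extra endomorphisms, which contains a vector of norm $O(\sqrt p)$. The use of such a short vector goes back to the bound of Elkies and M.~R.~Murty for supersingular primes \cite{El91}. Lifting the vector, we are reduced to showing that the roughly $M^2$ special points of norm at most $M$ fall into only $M^{1+\eps}$ Galois orbits. We prove this by descent on $M$. A small orbit has many degree one primes of norm well below $M^2$. At such primes the number of lattice vectors of norm at most $M$ is already linear in $M$, so it is controlled by special points of much smaller norm.

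The main results are proved in Section 5. In Section 6 we explain what prevents the method from going further.

\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item Implied constants may depend on the family, on $\delta$ and on $\eps$. The letters $p,q,\ell$ denote rational primes.
\item A number field $L$ has degree $n_L$ and discriminant $d_L$, and we put $\kappa(L)=n_L+\log|d_L|$. We write $\pi^1_L(x)$ for the number of primes of $L$ whose norm is a rational prime in $(x/2,x]$.
\item For a place $w$ of $L$, the absolute value $|\cdot|_w$ extends a standard one on $\Q$, and $n_w$ is the local degree. We put $\|\alpha\|_w=\max\{1,|\alpha|_w\}$. The Weil height is $h(\alpha)=n_L^{-1}\sum_w n_w\log\|\alpha\|_w$.
\item $\End^0$ stands for $\End\otimes\Q$.
\end{itemize}

\section{Effective Prime Ideal Theorem}

In this section we assume QRH($\delta$).

\begin{lemma}\label{pit}
There is a constant $c_0>0$ such that, uniformly in the number field $L$ and in $x\ge2$,
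\begin{enumerate}
\item[(i)] $\pi^1_L(x)\ll x+x^{1-\delta}\kappa(L)$;
\item[(ii)] $\pi^1_L(x)\gg x/\log x$ if $\kappa(L)\le c_0x^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be a fixed smooth function with compact support in $(0,\infty)$, and let $\tilde\varphi$ be its Mellin transform. The function $\zeta_L$ has $O(\kappa(L)\log(|y|+2))$ nontrivial zeros with ordinate in $[y,y+1]$. Hence the explicit formula \cite[\S\S5.3, 5.5]{IK04} gives
\[
\sum_{w}\sum_{j\ge1}\log N(w)\,\varphi\bigl(N(w)^j/x\bigr)=\tilde\varphi(1)x+O\bigl(x^{1-\delta}\kappa(L)\bigr).
\]
The terms in which $N(w)^j$ is not a prime contribute $O(n_L\sqrt x)$. Now take for $\varphi$ a majorant, and then a nonzero minorant, of the characteristic function of $(1/2,1]$.
\end{proof}

\begin{lemma}\label{genus}
For every integer $d\ge1$ there are a prime $q\ll d^\eps$ and integers $a,u,n$ such that
\[
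qn^2=a^2+du^2,\qquad 1\le n\le2\sqrt d,\qquad 1\le u\le2\sqrt q.
\]
\end{lemma}

\begin{proof}
Let $L$ be generated by $\sqrt{-1}$ and the $\sqrt p$ for $p\mid 2d$. Then $\kappa(L)\ll d^{\eps\delta}$. Only $O(\kappa(L))$ primes of $L$ are ramified, so by Lemma \ref{pit}(ii) some prime $q\ll d^\eps$ splits completely in $L$. Then $q\equiv1\pmod 8$, the number $-d$ is a square modulo $q$, and $q$ is a square modulo each odd prime dividing $d$.

Thus $\Z[\sqrt{-d}]$ has an invertible ideal $\mathfrak q$ of norm $q$ in the principal genus. By Gauss's theorem \cite[Theorem 3.15]{Cox}, its class is a square. So $\mathfrak q\mathfrak a^2$ is principal for some invertible integral ideal $\mathfrak a$, which we may take to have norm $n\le2\sqrt d$. Write a generator as $a+u\sqrt{-d}$ with $u\ge0$. Then $u\ne0$ because $q$ is not a square, and $du^2\le qn^2\le 4qd$.
\end{proof}

\section{Zeros of algebraic functions}

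Fix a nonconstant squarefree polynomial $\Delta\in\Z[t]$. Fix a positive integer $N$ divisible by $6$ and by the leading coefficient and the discriminant of $\Delta$. Put $\cU=\operatorname{Spec}\Z[t,1/(N\Delta)]$. For an algebraic point $P$ of a cover of $\cU_\Q$, put $h^+(P)=1+h(t(P))$.

We shall bound the discriminants of the zeros of a function on such a cover. The argument belongs to the same circle of ideas as the work of Dwork--Robba \cite{DR79} and the quantitative Chevalley--Weil theorem \cite{BSS13}. We begin with a bound for derivatives.

\begin{lemma}\label{deriv}
Let $E/\overline\Q_p(t)$ be a Galois extension of degree $g$, and extend the Gauss absolute value to $E$. Then $|dy/dt|\le|g|^{-2}|y|$ for all $y\in E$.
\end{lemma}

\begin{proof}
We may pass to completions. On the base field, $|y'|\le|y|$. The same holds on the maximal unramified subextension. Indeed, it has the same value group, and its valuation ring is generated by a root $\theta$ of a monic polynomial with separable reduction, so that $|\theta'|\le1$.

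The inertia group is solvable, so $E$ is reached from this field by Kummer extensions of prime degree. Let $E_2/E_1$ be one of them, of degree $q$, and suppose that $|y'|\le B|y|$ on $E_1$. Write $y\in E_2$ as a sum of eigenvectors $y_j$ of the Galois group. Then $|y_j|\le|q|^{-1}|y|$. Since $y_j^q\in E_1$, we also have $|y_j'|\le B|q|^{-1}|y_j|$. Hence $|y'|\le B|q|^{-2}|y|$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{zeros}
Fix an integer $c_1\ge1$. Let $b$ be a positive multiple of $N$, and let $\cX\to\cU[1/b]$ be finite \'etale of degree $d_X$, with generic fibre $X$ over $\Q$. Let $f$ be a regular function on $X$ which vanishes identically on no component. Suppose that
\begin{enumerate}
\item[(a)] $f$ is integral over $\Z[t]$, and $t^{-c_1}f$ is integral over $\Z[1/t]$;
\item[(b)] $|f|\le b^{c_1}\max\{1,|t|\}^{c_1}$ on $X(\C)$;
\item[(c)] $d_X$ and the order $g$ of the geometric monodromy group of $X\to\cU_\Q$ are at most $b^{c_1}$.
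\end{enumerate}
Then the following hold, with constants depending only on $\Delta,N,c_1$.
\begin{enumerate}
\item[(i)] The sum of $h^+(P)$ over the zeros $P\in X(\overline\Q)$ of $f$ is $O(d_X\log b)$.
\item[(ii)] Let $P$ be a zero of order $k\le4$, and let $L=\Q(P)$. Then $\kappa(L)\ll n_Lh^+(P)\log^2b$.
\item[(iii)] For such a zero, all but $O(n_Lh^+(P)\log^2b)$ primes $w$ of $L$ have these properties: $w\nmid b$, $w$ is unramified over $\Q$, $P$ is a $w$-integral point of $\cX$, and $P$ is the only zero of $f$ in its residue disc over $\overline{L_w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The norm of $f$ is a nonzero polynomial in $\Z[t]$ of degree at most $c_1d_X$ and Mahler measure at most $b^{c_1d_X}$. Its order of vanishing at any point is at least the number of zeros of $f$ above that point. This proves (i).

For (ii) and (iii), put
\[
\alpha=t(P),\qquad\partial=\Delta(t)\frac d{dt},\qquad\beta=(\partial^kf)(P)=\Delta(\alpha)^k\frac{d^kf}{dt^k}(P)\in L^\times,
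\]
and let $c_2=c_1+4\deg\Delta$. We estimate $\beta$ at each place $w$ of $L$.

\emph{Archimedean places.} Let $\rho$ be half the minimum of $1$ and the distance from $\alpha$ to the roots of $\Delta$. The branch of $f$ at $P$ is holomorphic for $|t-\alpha|\le\rho$, and $|\Delta(\alpha)|\ll\rho\|\alpha\|_w^{\deg\Delta}$. By (b) and Cauchy's inequality,
\[
|\beta|_w\ll b^{c_1}\|\alpha\|_w^{c_2}.
\]

\emph{Places dividing $b$.} The cover is unramified away from the roots of $\Delta$ and infinity. Puiseux expansions therefore show that $\partial^kf$ is integral over $\Q[t]$, and that $t^{-c_2}\partial^kf$ has no pole above infinity. So the $i$-th coefficient of the characteristic polynomial of $\partial^kf$ is a polynomial of degree at most $c_2i$. By (a) and Lemma \ref{deriv}, its Gauss norm is at most $|g|_w^{-2ki}$. Specializing at $\alpha$ gives
\[
|\beta|_w\le|g|_w^{-8}\|\alpha\|_w^{c_2}.
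\]

\emph{Places above $p\nmid b$.} Let $\mathfrak D$ be the different of $L$. We claim that
\begin{equation}\label{diff}
|\beta|_w\le|\mathfrak D|_w\|\alpha\|_w^{c_2}.
\end{equation}
Let $W$ be the ring of Witt vectors of $\overline\F_p$. The roots of $\Delta$ lie in $W$ and are distinct modulo $p$. If $|\alpha|_w>1$, put $y=1/t$ and $f_0=t^{-c_1}f$. Otherwise put $y=t-\xi$ and $f_0=f$, where $\xi\in W$ is congruent to $\alpha$ and is chosen to be a root of $\Delta$ if possible.

By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the pullback of $\cX$ to $W[[y]][1/y]$ is a disjoint union of covers $u^e=y$ with $p\nmid e$. If $\alpha$ is a $w$-integral point of $\cU$, the cover is already split over $W[[y]]$ and we take $u=y$. The point $P$ lies on one of these components and has a coordinate $u_0$ with $|u_0|<1$. This coordinate generates the compositum of $L_w$ and $W[1/p]$.

Let $G$ be the minimal polynomial of $u_0$ over $W$. Then $|G'(u_0)|\le|\mathfrak D|_w$. By (a), $f_0\in W[[u]]$, and by Weierstrass division $G^k$ divides $f_0$. Hence
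\[
\Bigl|\frac{d^kf_0}{du^k}(u_0)\Bigr|\le|G'(u_0)|^k\le|\mathfrak D|_w.
\]
The function $\partial u$ equals $\Delta$, $u\Delta/(e(t-\xi))$ or $-u\Delta/(et)$, according as $\alpha$ reduces to a point of $\cU$, a root of $\Delta$ or infinity. In each case $|\partial u(P)|\le\|\alpha\|_w^{\deg\Delta}$. Since $f$ vanishes to order $k$ at $P$, the chain rule gives (\ref{diff}).

The three estimates show that $h(\beta)\ll h^+(P)\log b$. Since $h(1/\beta)=h(\beta)$, it follows from (\ref{diff}) that the primes not dividing $b$ contribute $O(n_Lh^+(P)\log b)$ to $\log|d_L|$. By Hensel's bound \cite[\S1]{Se81}, a prime $p\mid b$ contributes at most $n_L\log(pn_L)$. Also $\log n_L\ll\log b$ by (i) and (c). This proves (ii).

For (iii), discard the primes which divide $b$, which are ramified, or at which $|\alpha|_w>1$, $|\Delta(\alpha)|_w<1$ or $|\beta|_w<1$. By the bounds above, there are $O(n_Lh^+(P)\log^2b)$ of them. At any other prime, $f$ is given on the residue disc of $P$ by an integral power series in $t-\alpha$. Its first nonzero coefficient $\beta/(k!\Delta(\alpha)^k)$ is a unit, so it has no other zero in the disc.
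\end{proof}

\section{Special endomorphisms in a family of abelian surfaces}

\subsection{Background}

We regard $C$ as a curve over $\Q$ and choose a nonconstant function $t$ on it. After shrinking $C$ and choosing $\Delta$ and $N$ suitably, we may assume that $C$ is the generic fibre of a finite \'etale cover $t:\cC\to\cU$. We may also assume that $\cA$ extends to a principally polarized abelian scheme over $\cC$, and that its sheaf of invariant $2$-forms has a generator $\eta$. We shall enlarge $\Delta$ and $N$ once more in Lemma \ref{period}. The set $\cC(\F_p)$ is the disjoint union of the sets $C(\F_\fp)$ with $N(\fp)=p$.

An endomorphism $v$ of a principally polarized abelian surface, or of a symplectic lattice of rank $4$, is \emph{special} if it is self-adjoint and has trace zero. Then $v^2$ is a scalar $Q(v)$, and $Q$ is a quadratic form with bilinear form $\langle v,v'\rangle=vv'+v'v$. On the special endomorphisms of an abelian surface, $Q$ is positive definite.

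In case (RM), fix an endomorphism $s_0$ of $\cA$ with $s_0^2=D\in\Z$ and $F=\Q(s_0)$. It is special. In case (G), put $s_0=0$. For a point $z$ of $\cC$ with values in a field, let $\Lambda(z)$ be the lattice of special endomorphisms of $\cA_z$, defined over that field, which anticommute with $s_0$.

For $m\ge1$, let $\cZ(m)$ be the $\cC$-scheme of pairs $(z,s)$, where $s$ is a special endomorphism of $\cA_z$ which anticommutes with $s_0$ and satisfies $Q(s)=m$. A \emph{special point of norm $m$} is a closed point $P=(z,s)$ of $\cZ(m)_\Q$. Its \emph{size} is
\[
\sigma(P)=[\Q(P):\Q]\,h^+(z).
\]

Let $\D$ be a small closed disc in $C(\C)$, and let $(H,\psi)$ be the first homology of the fibres over $\D$ with its symplectic form. The special endomorphisms of $H$ which anticommute with $s_0$ form a lattice $\Lambda$ of rank $r$ and signature $(r-2,2)$, where
\[
r=5\ \text{ in case (G)},\qquad r=4\ \text{ in case (RM)}.
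\]
The Hodge filtration at $z$ is a Lagrangian plane in $H_\C$. Choose a holomorphic basis $e_1(z),e_2(z)$ of it, and define $\omega(z)\in\Lambda_\C$ by $\langle v,\omega(z)\rangle=\psi(ve_1(z),e_2(z))$ for all special $v$. A special endomorphism $v$ of $H$ comes from $\cA_z$ if and only if $\langle v,\omega(z)\rangle=0$. The vector $\omega(z)$ is isotropic, and its orthogonal complement in $\Lambda_\R$ is positive definite of dimension $r-2$.

\begin{lemma}\label{period}
After enlarging $\Delta$ and $N$, the following hold.
\begin{enumerate}
\item[(i)] For every disc $\D$, the image of $\omega$ is Zariski dense in the quadric $Q=0$ of $\mathbb P(\Lambda_\C)$.
\item[(ii)] If $v\notin\Q s_0$ is a special endomorphism of $H$, then $\langle v,\omega\rangle$ vanishes to order at most $4$ at each point.
\item[(iii)] In case (RM), if $p\nmid N$, the fibre of $\cA$ at each geometric generic point of $\cC_{\F_p}$ has endomorphism algebra $F$.
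\end{enumerate}
\end{lemma}

\begin{proof}
The derived Mumford--Tate group of a very general fibre is $\mathrm{Sp}_4$ in case (G) and $\operatorname{Res}_{F/\Q}\mathrm{SL}_2$ in case (RM) \cite{MZ99}. Both groups are almost simple over $\Q$. The connected algebraic monodromy group is a normal $\Q$-subgroup \cite[Theorem 1]{An92}, and it is nontrivial because $\cA$ is not isotrivial. Hence it is the whole group, which acts transitively on the quadric. By analytic continuation, the Zariski closure of $\omega(\D)$ is stable under monodromy. This gives (i).

By (i), the $r$ coordinates of $\omega$ are linearly independent. If we normalize $e_1\wedge e_2$ to be an algebraic section, their Wronskian is a nonzero algebraic section of a line bundle on $C$, because the Gauss--Manin connection is algebraic. Removing its zeros gives (ii).

For large $p$, the geometric monodromy group of the $2$-adic Tate module is the same in characteristic $p$ as in characteristic zero \cite[Theorem 8.18.2]{Ka90}. The commutant of any open subgroup of it is $F\otimes\Q_2$, which gives (iii).
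\end{proof}

In particular, $\cZ(m)_\Q$ is finite over $\Q$.

\subsection{Sizes and discriminants of special points}

Let $\mathcal M$ be the fine moduli space over $\Q$ of principally polarized abelian surfaces with level $3$ structure. Choose cusp forms $\Phi_0,\dots,\Phi_J$ over $\Q$, of a common weight $k_0$, which define an immersion of $\mathcal M$ into projective space. Each $\Phi_i$ satisfies a monic equation whose coefficients are forms of level one. After scaling the $\Phi_i$, we may assume that these coefficients are defined over $\Z$. By \cite[IV.5.7 and V.1]{FC90}, the $\Phi_i$ then take integral values on the invariant $2$-forms of a semi-abelian model over any discrete valuation ring of characteristic zero.

Let $c,n\ge1$ and $b=Ncn$. Let $\cX_{c,n}$ be the finite \'etale cover of $\cC[1/b]$ which classifies
\begin{itemize}
\item an isotropic subgroup $G\subset\cA[n]$, locally isomorphic to $(\Z/n\Z)^2$, with quotient $B=\cA/G$;
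\item a maximal isotropic subgroup $G'\subset B[c]$, with quotient $B'=B/G'$;
\item level $3$ structures on the principally polarized surfaces $B$ and $B'$.
\end{itemize}
There are $O(n^{3+\eps})$ choices of $G$ and at most $c^{16}$ choices of $G'$, so the degree of this cover is $O(c^{16}n^{3+\eps})$. The surfaces $B$ and $B'$ define maps $\mu,\mu'$ from its generic fibre $X_{c,n}$ to $\mathcal M$. Pulling forms back along $\cA\to B$ and $\cA\to B'$, we define
\[
f_{ij}=(N\Delta)^{k_1}\,\frac{\Phi_i(B)\Phi_j(B')-\Phi_j(B)\Phi_i(B')}{\eta^{2k_0}}.
\]

\begin{lemma}\label{fij}
There are integers $k_1$ and $c_1$, independent of $c$ and $n$, such that each $f_{ij}$ satisfies the hypotheses of Proposition \ref{zeros} on the union of the components where it is not identically zero.
\end{lemma}

\begin{proof}
Take the valuation of $\Q(t)$ attached to a height one prime of $\Z[t]$ or to $t=\infty$. Extend it to a finite extension over which the data above are defined and $\cA$ has semi-abelian reduction. The isogenies extend to the semi-abelian models. So the pullbacks of $\Phi_i(B)$ and $\Phi_i(B')$ are integral for the model of $\cA$.

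The form $\eta$ generates the invariant $2$-forms of this model, except possibly at the finitely many valuations dividing $N\Delta$ and at infinity. At those, its valuation is bounded independently of $c$ and $n$. Thus, for suitable $k_1$ and $c_1$, the $i$-th coefficient of the characteristic polynomial of any of our functions lies in $\Z[t]$ and has degree at most $c_1i$. This is (a).

The Petersson norm of a cusp form is bounded, and pulling back a $2$-form by an isogeny multiplies its squared norm by the degree. Hence $|f_{ij}|\le b^{O(1)}$ above a fixed large circle in the $t$-plane. The maximum principle, applied to $f_{ij}$ inside the circle and to $t^{-c_1}f_{ij}$ outside it, gives (b) after increasing $c_1$. Finally, the cover is split by trivializing $\cA[3cn]$ over the Galois closure of $C\to\cU_\Q$, together with its conjugates. This gives (c).
\end{proof}

Let $z\in C(\overline\Q)$, and let $v\notin\Q s_0$ be a special endomorphism of $\cA_z$ with $Q(v)=cn^2$. Suppose that $v$ is not divisible by any prime factor of $n$. We attach to $(z,v)$ a point of $X_{c,n}$.

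The alternating form $\psi(v\,\cdot,\cdot)$ has Pfaffian $\pm cn^2$, and its first elementary divisor is prime to $n$. Therefore $H'=H+n^{-1}vH$ satisfies $H'/H\simeq(\Z/n\Z)^2$. The form $n\psi$ is integral on $H'$, so $G=H'/H$ is isotropic. Moreover $v/n$ preserves $H'$, so it is a special endomorphism of $B$ with square $c$. Let $G'$ be its kernel. Then $v/n$ induces an isomorphism $B'\to B$ of polarized surfaces, and we choose level structures which correspond under it. We obtain a point $P'\in X_{c,n}(\overline\Q)$ with $\mu(P')=\mu'(P')$. It has two properties.
\begin{enumerate}
\item[(P1)] $P'$ determines $(z,v)$. Indeed, an isomorphism preserving polarizations and level $3$ structures is unique.
\item[(P2)] Some $f_{ij}$ has a zero of order at most $4$ at $P'$. Indeed, near $P'$ the maps $\mu$ and $\mu'$ are given by the Lagrangian plane spanned by $e_1,e_2$ and by its image under $v$. Their order of contact is the order of vanishing of $\psi(ve_1,e_2)=\langle v,\omega\rangle$. Now use Lemma \ref{period}(ii) and the fact that the $\Phi_i$ define an immersion.
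\end{enumerate}

\begin{proposition}\label{total}
\begin{enumerate}
\item[(i)] In case (G), the special points whose norm is a square at most $R^2$ have total size $O(R^{4+\eps})$.
\item[(ii)] In case (RM), under QRH($\delta$), the special points of norm at most $M$ have total size $O(M^{2+\eps})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider all pairs $(z,v)$ over $\overline\Q$ with $v\notin\Q s_0$ special and $Q(v)=cn^2$. Dividing $v$ by a suitable divisor $d$ of $n$, we obtain a point of $X_{c,n/d}$. By (P1), (P2), Lemma \ref{fij} and Proposition \ref{zeros}(i),
\begin{equation}\label{sumv}
\sum_{(z,v)}h^+(z)\ll c^{17}n^{3+\eps}.
\end{equation}
The total size of a set of special points is the sum of $h^+(z)$ over their geometric points. So (i) follows by taking $c=1$ and summing over $n\le R$.

For (ii), let $(z,s)\in\cZ(m)(\overline\Q)$ with $m\le M$. Apply Lemma \ref{genus} with $d=Dm$, and put $v=as_0+Dus$. Then $v\notin\Q s_0$ and
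\[
Q(v)=D(a^2+Dmu^2)=Dqn^2.
\]
The endomorphism $s$ is determined by $v$ and $u$. So it suffices to sum (\ref{sumv}), with $c=Dq$, over $q\ll M^\eps$, $u\le2\sqrt q$ and $n\le2\sqrt{DM}$.
\end{proof}

\begin{proposition}\label{each}
Let $P$ be a special point of norm $m$, and let $L=\Q(P)$. Then
\[
\kappa(L)\ll\sigma(P)\log^2 2m.
\]
There is a set of $O(\sigma(P)\log^2 2m)$ primes of $L$, which we call \emph{exceptional}, such that every other prime $w$, of residue characteristic $p$, satisfies the following.
\begin{enumerate}
\item[(i)] $p\nmid N$, and $w$ is unramified over $\Q$.
\item[(ii)] An embedding $L\to\overline\Q_p$ inducing $w$ sends $P$ to a point of $\cZ(m)(\overline\Z_p)$, and no other point of $\cZ(m)(\overline\Z_p)$ has the same reduction.
\end{enumerate}
\end{proposition}

\begin{proof}
Attach to $P=(z,s)$ a point $P'\in X_{m,1}(\overline\Q)$, and choose $f_{ij}$ as in (P2). We have $L\subset\Q(P')\subset L(\cA_z[3])$, so $[\Q(P'):L]$ is bounded. Proposition \ref{zeros}(ii) gives the first assertion.

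Call a prime of $L$ exceptional if it lies below a prime excluded in Proposition \ref{zeros}(iii). Only the uniqueness in (ii) needs proof. Suppose that $(z_1,s_1)\in\cZ(m)(\overline\Z_p)$ has the same reduction as $P$. Since $p\nmid3m$, we can lift the level structures and obtain a point $P_1'$ in the residue disc of $P'$, with $\mu(P_1')=\mu'(P_1')$. Then $f_{ij}(P_1')=0$, so $P_1'=P'$. By (P1), $(z_1,s_1)=(z,s)$.
\end{proof}

\subsection{A supply of special points}

We need many special points with different images in $C$. To exclude coincidences we use o-minimal point counting, as is usual for unlikely intersections (compare \cite{DO21}).

\begin{proposition}\label{supply}
Assume QRH($\delta$). For all large $R$ there are at least $R^{6-r-\eps}$ special points $P_i=(z_i,s_i)$ such that
\begin{enumerate}
\item[(i)] $Q(s_i)\ll R^2$, and $Q(s_i)$ is a square in case (G);
\item[(ii)] $\sigma(P_i)\le R^{r-2+\eps}$;
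\item[(iii)] the numbers $t(z_i)$ are pairwise non-conjugate, and $[\Q(P_i):\Q(t(z_i))]\ll1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a disc $\D$ with centre $z_0$, and choose $v_0\in\Lambda_\R$ orthogonal to $\omega(z_0)$ with $Q(v_0)=1$. By Lemma \ref{period}(i), $\langle v_0,\omega\rangle$ is not identically zero. By Rouch\'e's theorem there is a small box $\mathcal B$ around $v_0$ such that $\langle v,\omega\rangle$ has a zero in $\D$ for every $v\in\mathcal B$.

Let $\mathcal V$ be the set of primitive vectors of $\Lambda$ in $R\mathcal B$, where in case (G) we also require the norm to be a square. Then $\#\mathcal V\gg R^4$. In case (RM) this is clear. In case (G) it follows by M\"obius inversion from the asymptotic formula \cite{Bi62} for the zeros, in an expanding box, of the nonsingular isotropic form $Q(s)-n^2$ in six variables.

Call $z\in\D$ \emph{bad} if two linearly independent vectors of $\mathcal V$ are orthogonal to $\omega(z)$. We claim that there are $O(R^\eps)$ bad points. The set
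\[
\{(s,s',z)\in\Lambda_\R^2\times\D:\ s,s'\text{ are independent and orthogonal to }\omega(z)\}
\]
is definable in $\R_{\mathrm{an}}$. If the claim fails, then by the counting theorem of Pila and Wilkie, in the form \cite[Corollary 7.2]{HP16}, this set contains a continuous path along which $(s,s')$ is semialgebraic and $z$ is not constant. The pairs $(s,s')$ on the path lie in a complex algebraic set of dimension at most $1$, and their Gram matrices are invertible. For each pair with invertible Gram matrix, the points of the quadric orthogonal to $s$ and $s'$ form a variety of dimension $r-4$. So $\omega(z)$ lies in a fixed subvariety of dimension at most $r-3$ for infinitely many $z\in\D$, and hence for all $z\in\D$. This contradicts Lemma \ref{period}(i) and proves the claim.

Each bad point accounts for $O(R^{r-2})$ vectors of $\mathcal V$. Since $r-2\le3$, there remain $\gg R^4$ vectors $s$, each orthogonal to $\omega(z)$ at a point $z$ which is not bad. We also discard those $z$ for which $\Lambda(z)$ contains two independent vectors of norm $O(R^2)$, the implied constant being an upper bound for $Q$ on $\mathcal B$. Such vectors have coordinates $O(R)$ because $\D$ is compact. So the same argument shows that there are $O(R^\eps)$ such points, and $\gg R^4$ vectors still remain.

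For each remaining pair $(z,s)$, the vectors $\pm s$ are the shortest nonzero vectors of $\Lambda(z)$. Thus $z$ determines $s$ up to sign, and $Q(s)$ depends only on the Galois orbit of $z$. By diagonalizing $Q$ and using the divisor bound, we see that each value of $Q$ is taken $O(R^{r-2+\eps})$ times on $\mathcal V$. We therefore obtain $\gg R^{6-r-\eps}$ special points with pairwise non-conjugate $z$. Since $t$ has bounded degree, a positive proportion of them satisfy (iii). By Proposition \ref{total}, their total size is $O(R^{4+\eps})$, so at least half of them have size $O(R^{r-2+2\eps})$. It remains to rename $\eps$.
\end{proof}

\subsection{Split fibres over prime fields}

In this subsection we are in case (RM), and $p\nmid N$.

\begin{lemma}\label{lattice}
Let $z\in\cC(\F_p)$. Then $\cA_z$ splits over $\F_p$ if and only if $\Lambda(z)\ne0$. In that case $\Lambda(z)$ has rank $2$, and it contains a nonzero vector of norm at most $c_3\sqrt p$, where $c_3$ depends only on $D$.
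\end{lemma}

\begin{proof}
A nonzero $s\in\Lambda(z)$ generates, together with $s_0$, an indefinite quaternion algebra over $\Q$. The endomorphism algebra of a simple abelian variety over the prime field is either commutative or a totally definite quaternion algebra over $\Q(\sqrt p)$ \cite[Chapter 2 and Theorem 6.1]{Wat69}. Neither contains an indefinite quaternion algebra, so $\cA_z$ splits.

Conversely, suppose that $\cA_z$ splits. An elliptic curve over $\F_p$ has an imaginary quadratic algebra of $\F_p$-endomorphisms, and $F$ does not embed in a product of two such fields. So $\cA_z$ is isogenous to the square of an elliptic curve, as observed in \cite{Wang}. Its Frobenius satisfies $\pi^2-a\pi+p=0$ for an integer $a$ with $d=4p-a^2>0$. The endomorphism $\gamma=2\pi-a$ is skew-adjoint and commutes with $s_0$, and $\gamma^2=-d$.

For $\ell\ne p$ let $T_\ell$ be the Tate module of $\cA_z$, and let $T_p$ be its Dieudonn\'e module. Each $T_\ell$ is a symplectic $\Z_\ell$-lattice of rank $4$. Since the base field is $\F_p$, Tate's theorems \cite{Ta66,WM71} identify $\End(\cA_z)\otimes\Z_\ell$ with the commutant of $\pi$ in $\End_{\Z_\ell}(T_\ell)$, also for $\ell=p$. Let $\Lambda_\ell$ be the lattice of special endomorphisms of $T_\ell$ which anticommute with $s_0$. Its determinant divides a fixed nonzero integer depending only on $D$. The operator $\ad\gamma$ is a skew-adjoint endomorphism of $\Lambda_\ell$, with kernel $V=\Lambda(z)\otimes\Z_\ell$.

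The self-adjoint endomorphisms of $T_\ell$ form the representation $\bigwedge^2T_\ell$. On it, $\ad\gamma$ is semisimple with eigenvalues $\pm2\sqrt{-d}$, each occurring once, and $0$, occurring four times. It kills $1$ and $s_0$. So $V$ has rank $2$, and $\ad\gamma$ has determinant $4d$ on the orthogonal complement $V'$ of $V$ in $\Lambda_\ell$. The map $\ad\gamma$ embeds $\Lambda_\ell/(V\oplus V')$ in $V'/(\ad\gamma)V'$, so the index $[\Lambda_\ell:V\oplus V']$ divides $4d$. Since $V$ is saturated, $\det V$ divides $[\Lambda_\ell:V\oplus V']\det\Lambda_\ell$.

Combining all $\ell$, we get $\det\Lambda(z)\ll d\le4p$. Minkowski's theorem now gives the required vector.
\end{proof}

Let $\Sigma(M)$ be the set of special points of norm at most $M$. For $x>2N$, put
\[
I(x,M)=\sum_{x/2<p\le x}\ \sum_{m\le M}\#\cZ(m)(\F_p)=\sum_{x/2<p\le x}\ \sum_{z\in\cC(\F_p)}\#\{s\in\Lambda(z):0<Q(s)\le M\}.
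\]

\begin{proposition}\label{compare}
For $M\ge2$ and every subset $\Sigma'\subset\Sigma(M)$,
\[
\sum_{P\in\Sigma'}\Bigl(\pi^1_{\Q(P)}(x)-O(\sigma(P)\log^2M)\Bigr)\le I(x,M)\le\sum_{P\in\Sigma(M)}\Bigl(\pi^1_{\Q(P)}(x)+O(\sigma(P)\log^2M)\Bigr).
\]
\end{proposition}

\begin{proof}
A special point $P$ of norm $m$, together with a non-exceptional prime of $\Q(P)$ of norm $p$, gives a point of $\cZ(m)(\Z_p)$. Distinct pairs give distinct points, and these have distinct reductions by Proposition \ref{each}. This proves the first inequality.

For the second, let $(z,s)\in\cZ(m)(\F_p)$. We first lift this point to characteristic zero. The locus in the deformation space of an abelian surface over which a given symmetric homomorphism to the dual extends is defined by one equation \cite[Theorem 2.3.3]{Oo71}. So the locus over which $s$ extends is defined by a single non-unit $g_s$ in the completed strict local ring $W[[y]]$ of $\cC$ at $z$. By Lemma \ref{period}(iii), $p$ does not divide $g_s$. By Weierstrass preparation, $g_s$ has a zero in the open unit disc. As $\cZ(m)_\Q$ is finite, this gives a lift in $\cZ(m)(\overline\Z_p)$.

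The lift comes from a special point $P$ and a prime $w$ of $\Q(P)$, and the pair $(P,w)$ determines $p$ and $(z,s)$. If $w$ is not exceptional, the lift is unique. It is then fixed by the Galois group of $\Q_p$, so $w$ has norm $p$. The exceptional primes are counted by Proposition \ref{each}.
\end{proof}

\section{Proofs of the Theorems and the Corollary}

\subsection{Proof of Theorem \ref{upper}}

Assume GRH. Write $\nu(M)=\#\Sigma(M)$ and $Y=c_3\sqrt x$. By Proposition \ref{compare}, Lemma \ref{pit}(i), Proposition \ref{each} and Proposition \ref{total}(ii),
\begin{equation}\label{first}
I(x,Y)\ll x\,\nu(Y)+x^{1/2}(\log x)^2\sum_{P\in\Sigma(Y)}\sigma(P)\ll x\,\nu(Y)+x^{\frac32+\eps}.
\end{equation}

Next we claim that
\begin{equation}\label{linear}
I(x,M)\ll\frac MY\,I(x,Y)\qquad\text{for }M\ge Y.
\end{equation}
Let $z\in\cC(\F_p)$, with $p\le x$ and $\Lambda(z)\ne0$. By Lemma \ref{lattice}, $\Lambda(z)\otimes\R$ is a Euclidean plane. The disc $Q\le M$ is covered by $O(M/Y)$ discs of diameter $\sqrt Y$. Taking differences, we see that each of these contains at most $1+\#\{s\in\Lambda(z):0<Q(s)\le Y\}$ lattice points. The last set is nonempty, again by Lemma \ref{lattice}, so the term $1$ may be absorbed. Summing over $p$ and $z$ gives (\ref{linear}).

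\begin{proposition}\label{orbits}
In case (RM), under GRH, we have $\nu(M)\ll M^{1+\eps}$.
\end{proposition}

\begin{proof}
Let $\theta$ be the infimum of the real numbers $\theta'\ge0$ such that $\nu(M)\ll M^{1+\theta'}$. Since $\sigma(P)\ge1$, Proposition \ref{total}(ii) shows that $\theta\le1$. Fix $0<\tau<1/4$. For large $M$, put $x=M^{2-2\tau}$, so that $Y=c_3M^{1-\tau}\le M$.

Let $\Sigma'$ consist of the points of $\Sigma(M)$ of size at most $M^{1-2\tau}$. By Proposition \ref{total}(ii), only $O(M^{1+3\tau})$ points of $\Sigma(M)$ lie outside $\Sigma'$. For $P\in\Sigma'$, Proposition \ref{each} gives
\[
\kappa(\Q(P))\ll\sigma(P)\log^2M\le M^{1-2\tau}\log^2M=o(\sqrt x).
\]
So Lemma \ref{pit}(ii) and Proposition \ref{compare} give $I(x,M)\gg\#\Sigma'\cdot x/\log x$. Combining this with (\ref{linear}) and (\ref{first}), we obtain
\[
\frac{\nu(M)}M\ll M^{3\tau}+\frac{\log x}{xY}\,I(x,Y)\ll M^{3\tau}+\Bigl(\frac{\nu(Y)}Y+x^\eps\Bigr)\log M.
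\]
Since $\eps$ is arbitrary, $\theta\le\max\{3\tau,(1-\tau)\theta\}$. This forces $\theta\le3\tau$. Letting $\tau\to0$ gives $\theta=0$.
\end{proof}

By Proposition \ref{orbits} and (\ref{first}), we have $I(x,Y)\ll x^{3/2+\eps}$. By Lemma \ref{lattice}, every split fibre over $\F_p$ with $x/2<p\le x$ contributes to $I(x,Y)$. Summing over dyadic intervals, we find that the degree one primes of $K$ contribute $O(x^{3/2+\eps})$ to $S_\cA(x)$. There are $O(\sqrt x)$ other primes of norm at most $x$, and each contributes $O(x)$. This proves Theorem \ref{upper}. \qed

\subsection{Proof of Theorem \ref{lower}}

Let $\eps>0$ be small, and put
\[
R=x^{\rho-10\eps},\qquad\rho=\min\Bigl\{\frac\delta{r-2},\frac1{r+2}\Bigr\}.
\]
Take the special points $P_i=(z_i,s_i)$ of Proposition \ref{supply}, and let $L_i=\Q(P_i)$. By Proposition \ref{each}, both $\kappa(L_i)$ and the number of exceptional primes of $L_i$ are $O(R^{r-2+2\eps})=o(x^\delta)$. By Lemma \ref{pit}(ii), each $L_i$ has $\gg x/\log x$ non-exceptional primes whose norm is a rational prime $p\in(x/2,x]$.

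At any such prime, $z_i$ reduces to a point of $\cC(\F_p)$ with split fibre. In case (RM) this follows from Lemma \ref{lattice}. In case (G) we have $s_i^2=n^2$ for some integer $n\ge1$, and the reduction of $s_i$ is defined over $\F_p$ and has trace zero. So $s_i-n$ and $s_i+n$ reduce to nonzero endomorphisms with product zero, and the fibre is not simple over $\F_p$.

It remains to show that few of these reductions coincide. Let $\Psi\in\Z[t]$ be the product of the primitive minimal polynomials of the $t(z_i)$. It is squarefree. By Proposition \ref{total}, its degree and its logarithmic Mahler measure are $O(R^{4+\eps})$. Hence
\[
\log|\disc\Psi|\ll R^{8+3\eps}.
\]
Each of the primes found above sends $t(z_i)$ to a root of $\Psi$ in $\Z_p$. By Proposition \ref{supply}(iii), each root arises $O(1)$ times. Let $a_p$ be the number of roots in $\Z_p$ obtained in this way, and let $\bar a_p$ be the number of their residue classes modulo $p$. Then $p^{a_p-\bar a_p}$ divides $\disc\Psi$. Therefore, for some constant $c_4>0$,
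\[
\sum_{x/2<p\le x}\bar a_p\ \ge\sum_{x/2<p\le x}a_p-\log|\disc\Psi|\ \ge\ c_4R^{6-r-\eps}\frac x{\log x}-O(R^{8+3\eps}).
\]
The last term is negligible, because $R^{r+2+4\eps}=o(x/\log x)$. Distinct residue classes give distinct points of $\cC(\F_p)$. Thus $S_\cA(x)\gg x^{1+(6-r)\rho-O(\eps)}$. Finally, $(6-r)\rho$ equals $\min\{\delta/3,1/7\}$ for $r=5$ and $\min\{\delta,1/3\}$ for $r=4$. \qed

\subsection{Proof of Corollary \ref{cor}}

For $p\nmid N$, let $\Omega_p\subset\F_p$ be the set of points of $\cC(\F_p)$ with split fibre. Put
\[
\lambda=\sum_{p\le x}\frac{\#\Omega_p}p,\qquad\lambda(a)=\#\{p\le x:\ a\bmod p\in\Omega_p\}.
\]
By Theorems \ref{upper} and \ref{lower} and partial summation, $\lambda$ satisfies the bounds asserted for the average. If $T\ge x$, each residue class modulo $p\le x$ contains $\asymp T/p$ integers of $[1,T]$, so the average of $\lambda(a)$ is $\asymp\lambda$.

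The difference $\pi_{\cA_a,\spl}(x)-\lambda(a)$ is nonnegative. It only involves primes dividing $N$ and primes at which $a$ lies in one of $O(1)$ omitted residue classes. So its average is $O(\log\log x)$. This proves the first assertion, and Markov's inequality gives the upper bound for almost all $a$.

For the lower bound, the dual form of the large sieve inequality \cite[Chapter 7]{IK04} gives
\[
\sum_{1\le a\le T}(\lambda(a)-\lambda)^2\ll(T+x^2)\lambda.
\]
If $T\ge x^2$, it follows that $\lambda(a)\ge\lambda/2$ for all but $O(T/\lambda)=o(T)$ values of $a$. \qed

\section{Final remarks}

\subsection{The gap between $1/3$ and $1/2$}
In case (RM), under GRH, Propositions \ref{supply} and \ref{compare} and Lemma \ref{pit}(ii), applied with $R=x^{1/4-\eps}$, give $I(x,Y)\gg x^{3/2-O(\eps)}$. Hence
\[
I(x,c_3\sqrt x)=x^{\frac32+o(1)}.
\]
So the conjectured exponent is exact if each split fibre is weighted by its number of short special endomorphisms. To remove the weights from the lower bound, one would have to show that the fibres for which $\det\Lambda(z)$ is much smaller than $p$ do not dominate this sum. We have not been able to do so.

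\subsection{Trivial endomorphism ring}
In case (G), a split fibre over $\F_p$ is expected to have, typically, only the multiples of one special endomorphism, of norm $n^2$ with $n\asymp\sqrt p$. Our bound for the size of a special point of norm $n^2$ is $n^{3+\eps}$. Lemma \ref{pit} therefore applies only for $n\le x^{1/6-\eps}$, even under GRH. This is why we have no analogue of Theorem \ref{upper} in this case.

\end{document}
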